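# Revival and relaxation of the momentum distribution of ultracold atoms in incommensurate lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of the phase-averaged momentum distribution in the Aubry-André model, for every irrational ratio of the lattice wavelengths and every noncritical disorder strength $\lambda$. For $\lambda<2$ the distribution has arbitrarily accurate revivals at arbitrarily late times, even when no eigenstate is localized in momentum space. For $\lambda>2$ it converges at every momentum, without time averaging, and we give the limit. The oscillations of the central peak therefore die out exactly above the self-dual point, although the localization threshold depends on the arithmetic of the ratio. We also show that at finite momentum resolution the averaged signal relaxes on both sides of the transition.

## I. INTRODUCTION

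Interference in a disordered potential can stop the spreading of a quantum particle [1]. Ultracold atoms in bichromatic lattices display this effect [2] and realize the Aubry-André (AA) model [3], in which position and momentum exchange roles at the disorder strength $\lambda=2$. Larcher, Modugno and Dalfovo [4] proposed to detect the transition in momentum space. Using simulations and a three-mode approximation, they found that the central peak of the phase-averaged momentum distribution oscillates for $\lambda<2$, and that the oscillations disappear for $\lambda>2$. Related quenches were later studied numerically [5].

The spectral type of the model is now known in great detail [6–9], and it does not follow this simple picture. Let $q_j$ be the continued-fraction denominators of the wavelength ratio $\alpha$, and let $\beta=\limsup_j q_j^{-1}\ln q_{j+1}$. For atoms at rest, the momentum-space Hamiltonian is localized when $\lambda<2e^{-2\beta}$, which implies almost periodic motion. It has no eigenstates when $2e^{-2\beta}<\lambda<2$ [9].

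Less is known about the dynamics when the spectrum is continuous. For Diophantine $\alpha$ in the extended regime, Wang and Zhou [10] obtained the sharp $t^{-1/2}$ decay of the return amplitude. They also excluded power-law decay in part of the singular continuous regime, leaving undecided whether the amplitude tends to zero there. Ge and Kachkovskiy [11] proved convergence of the *time-averaged* current when the transfer matrices are reducible to a constant rotation. Ballistic bounds on the moments are given in Ref. [12]. These results do not decide whether the momentum distribution converges, since it involves the interference of all pairs of energies.

Here we prove that the criterion of Ref. [4] holds for every irrational $\alpha$, with threshold exactly $\lambda=2$. The proof rests on two properties of the AA Hamiltonian, valid for every phase. Above the self-dual coupling its propagator returns arbitrarily close to the identity on every state. Below it, all quasiperiodic observables converge without time averaging. To our knowledge the first property is new in the singular continuous regime, and the second is new even for the golden ratio.

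## II. AUBRY-ANDRÉ MODEL

Throughout, $\alpha$ is irrational, $\omega=2\pi\alpha$ and $\lambda>0$. On $\ell^2(\mathbb Z)$ define

$$
(H_{g,\theta}\psi)_n=-\psi_{n+1}-\psi_{n-1}+g\cos(x_n)\,\psi_n,\qquad x_n=\theta+n\omega. \tag{1}
$$

The atoms obey $i\partial_t\psi=H_{\lambda,\varphi}\psi$, where the phase $\varphi$ changes at random between realizations. For a summable initial packet, put

$$
f(\xi,t)=\sum_n\psi_n(t)e^{-in\xi},\qquad P(\xi,t)=\int_0^{2\pi}|f(\xi,t)|^2\,\frac{d\varphi}{2\pi}.
$$

Thus $P$ is the phase-averaged quasi-momentum distribution. Its initial value $P_0(\xi)$ is continuous.

By substitution, the bounded sequence $\chi_l=(-1)^le^{-il\varphi}f(\xi+l\omega,t)$ obeys the dual equation $i\partial_t\chi=(\lambda/2)H_{4/\lambda,\xi+\pi}\chi$. Hence

$$
f(\xi,t)=\sum_lU_l(t)(-1)^le^{-il\varphi}f(\xi+l\omega,0),\qquad U(t)=e^{-i(\lambda t/2)H_{4/\lambda,\xi+\pi}}\delta_0 .
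$$

Since $U$ does not depend on $\varphi$, Parseval's identity gives

$$
P(\xi,t)=\sum_l|U_l(t)|^2P_0(\xi+l\omega). \tag{2}
$$

We write $\Sigma$, $N$ and $L$ for the spectrum, integrated density of states and Lyapunov exponent of $H=H_{g,\theta}$. We use the Thouless formula $L(z)=\int\ln|E-z|\,dN(E)\ge0$ and other standard facts from Ref. [13]. The mean of a function on the circle is denoted by $\langle F\rangle$. With $\|\cdot\|$ the distance to the nearest integer, the denominators satisfy

$$
q_{j+2}\ge2q_j,\qquad \|q_j\alpha\|<\frac1{q_{j+1}},\qquad \|l\alpha\|>\frac1{2q_j}\quad(0<|l|<q_j). \tag{3}
$$

For $0<g<2$ we need three known results, each valid for every irrational $\alpha$.

1. The spectrum is purely absolutely continuous for every $\theta$ [7], and $L=0$ on $\Sigma$ [14].
2. For almost every $E$ with $L(E)=0$ there is an analytic periodic $B(x)\in SL(2,\mathbb R)$ such that $B(x+\omega)\begin{pmatrix}g\cos x-E&-1\\1&0\end{pmatrix}B(x)^{-1}$ is a rotation, by an angle that may depend on $x$ (Theorem 1.2 of Ref. [15]).
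3. $N'(E)>0$ for almost every $E$ with $L(E)=0$ [16].

Let $m_E(x)$ be the image of $i$ under the Möbius map $B(x+\omega)^{-1}$. It is analytic, has positive imaginary part, and satisfies $m_E(x)+1/m_E(x-\omega)=g\cos x-E$. Define

$$
p_E=\frac1{2\operatorname{Im}m_E},\qquad \phi_E=\arg m_E\in(0,\pi),\qquad k(E)=\langle\phi_E\rangle,\qquad v(E)=\frac1{\langle p_E\rangle}.
$$

We often omit the index $E$. The imaginary part of the equation for $m$ gives $p(x+\omega)=|m(x)|^2p(x)$. Therefore

$$
u_n=\sqrt{p(x_n)}\,e^{i\Phi_n},\qquad \Phi_0=0,\qquad \Phi_{n+1}-\Phi_n=\phi(x_n), \tag{4}
$$

solves $Hu=Eu$, with $u_{n+1}=m(x_n)u_n$ and unit current $2\operatorname{Im}(\bar u_nu_{n+1})=1$. The waves $u^+=u$ and $u^-=\bar u$ play the role of Bloch waves. Counting the sign changes of $\operatorname{Re}u_n$ gives $k=\pi N$, by Sturm oscillation theory.

## III. RESULTS AND DISCUSSIONS

**Theorem 1.** *Let $\alpha$ be irrational, $\xi$ arbitrary and $\psi(0)$ summable.*

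*(a) If $\lambda<2$, there are times $t_j\to\infty$, independent of $\psi(0)$, such that*

$$
\sup_t|P(\xi,t+t_j)-P(\xi,t)|\to0. \tag{5}
$$

*(b) If $\lambda>2$, then, with $\Sigma$ and $p_E$ taken at $g=4/\lambda$,*

$$
\lim_{t\to\infty}P(\xi,t)=\frac1\pi\int_\Sigma p_E(\xi+\pi)\,\frac{\langle p_E(\cdot+\pi)P_0\rangle}{\langle p_E\rangle}\,dE. \tag{6}
$$

*(c) Suppose that all $\psi_n(0)>0$, as for a Gaussian of any width, and that $\lambda\ne2$. Then the central peak $P(0,t)$ converges as $t\to\infty$ if and only if $\lambda>2$.*

We treat $\lambda<2$ first. By Eq. (2), this means $g>2$.

### Revivals

**Theorem 2.** *For $g>2$ and every $\theta$, there are times $t_j$ with $q_j\le t_j\le e^{o(q_j)}$ such that $e^{-it_jH}\psi\to\psi$ for all $\psi\in\ell^2$.*

The idea is that almost all the spectral weight lies exponentially close to only $o(q_j)$ energies, whose phases can be realigned before the exponentially small errors matter. The first step adapts an argument of Jitomirskaya and Last [17]. The counting is related to Simon's zero-capacity theorem [18], and the last step is classical in the theory of thin sets [19].

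*Proof.* Let $K_b$ be the compact set of $E\in\Sigma$ for which $Hu=Eu$ has a real solution with $u_0^2+u_{-1}^2=1$ and $|u_n|\le b(1+|n|)$. These sets increase with $b$, and their union supports all spectral measures, by the generalized eigenfunction expansion [13]. Fix $b$, take $q=q_j$ large, and put $r=\lfloor q/20\rfloor$.

The upper left entry of the transfer matrix $\mathcal M_r(x)$ over $r$ sites is a trigonometric polynomial of degree $r$, whose top coefficient has modulus $(g/2)^r$. By Bernstein's inequality, the entry has modulus at least $\frac12(g/2)^r$ on an arc of radius $1/(2r)$. Any $q$ consecutive points $x_n$ come within $3\pi/q<1/(2r)$ of every point of the circle. Hence each of the intervals $[-2q,-q-1]$ and $[1,q]$ contains a site $a$ with $\|\mathcal M_r(x_a)\|\ge\frac12(g/2)^r$.

Let $E\in K_b$ and $\rho_n=(u_n^2+u_{n-1}^2)^{1/2}$. In oriented orthonormal frames aligned with $(u_n,u_{n-1})$, the one-step matrices are upper triangular. Their diagonal entries are $(\rho_{n+1}/\rho_n)^{\pm1}$, and their corner entries are bounded. The corner of their product is a sum of $r$ terms, each bounded by $C\rho_a\rho_{a+r}/(\rho_n\rho_{n+1})$. Thus

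$$
\|\mathcal M_r(x_a)\|\le Cr\left(\frac{\max\rho_n}{\min\rho_n}\right)^2,
$$

with the extrema taken over $a\le n\le a+r$. It follows that there are sites $n_-\in[-2q,-1]$ and $n_+\in[1,2q]$ with $\rho_{n_\pm}\le Cb\,q^{3/2}(g/2)^{-r/2}$.

Let $H_q$ be the restriction of $H$ to $[-2q,2q]$, and let $\tilde u$ be $u$ cut off to $[n_-,n_+-1]$. Then $\|\tilde u\|\ge1$ and $\|(H_q-E)\tilde u\|\le\rho_{n_-}+\rho_{n_+}$. With $\gamma=\frac1{50}\ln(g/2)$ and $q$ large, we obtain

$$
\operatorname{dist}(E,\operatorname{spec}H_q)\le e^{-\gamma q}\qquad\text{for all }E\in K_b. \tag{7}
$$

We next count the eigenvalues needed in Eq. (7). The set $K_b$ splits into at most $4q+1$ pieces of diameter at most $2e^{-\gamma q}$. By the Cauchy-Schwarz inequality,

$$
dN(K_b)^2\le(4q+1)\,(dN\otimes dN)\{|E-E'|\le2e^{-\gamma q}\}.
$$

The Thouless formula and $L\ge0$ show that $\ln|E-E'|$ is integrable for $dN\otimes dN$. The measure on the right is therefore $o(1/q)$, and $dN(K_b)=0$. The normalized eigenvalue counting measures of $H_q$ converge weakly to $dN$ for every $\theta$. Since $K_b$ is compact, the number $n_q$ of eigenvalues within $e^{-\gamma q}$ of $K_b$ is $o(q)$.

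Fix an integer $\nu\ge2$. Dirichlet's simultaneous approximation theorem gives an integer $1\le l\le\nu^{n_q}$ such that $t=lq$ satisfies $|e^{-itE'}-1|\le2\pi/\nu$ at all these eigenvalues $E'$. Since $t\le e^{o(q)}$, Eq. (7) yields

$$
\sup_{E\in K_b}|e^{-itE}-1|\le 2\pi/\nu+te^{-\gamma q}=2\pi/\nu+o(1).
$$

Let $b$ and $\nu$ tend to infinity sufficiently slowly with $j$. The spectral theorem gives the claim. ∎

### Relaxation

We now take $0<g<2$. Let $(S\psi)_n=\psi_{n+1}$, and consider $A=F(x_n)S^l$ with $F$ continuous and $l\in\mathbb Z$. Label the waves (4) by $\eta=(E,\pm)$. Then $Au_\eta=a_\eta(x_n)u_\eta$, where $a_\eta$ is $F$ times a finite product of translates of $m^{\pm1}$ (of $\bar m^{\pm1}$ for $u^-$). Put

$$
a_\eta^{\rm av}=\langle p_Ea_\eta\rangle/\langle p_E\rangle .
$$

**Theorem 3.** *For $0<g<2$ and every $\theta$, $A(t)=e^{itH}Ae^{-itH}$ converges weakly as $t\to\infty$. The limit $A^{\rm av}$ is diagonal in the waves $u_\eta$, with values $a_\eta^{\rm av}$.*

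We will show that two waves can keep interfering only if they have equal velocities and a resonant difference of wave numbers. We then show that both conditions hold only on a null set of energies. This requires control of $v(E)$, which comes from the following small-divisor equation.

**Lemma 1.** *Let $(Ty)(x)=e^{2i\phi_E(x)}y(x+\omega)$. For almost every $E\in\Sigma$, the equation $(1-T)y=w$ has a periodic $C^1$ solution for every analytic periodic $w$.*

*Proof.* As in Ref. [15], we work with the iterates of order $q_j$. We first claim that

$$
\Big|\sum_{n=0}^{q_j-1}e^{iln\omega}\Big|\le C\,2^{-j/4}\,l^2\qquad(l\ne0). \tag{8}
$$

By Eq. (3), the sum is at most $\pi|l|q_i/q_{j+1}$ when $0<|l|<q_i$. Taking $i=j$, and using the trivial bound $q_j$ for larger $|l|$, we see that it never exceeds $\pi|l|$. Now take $i=\lfloor j/2\rfloor$. The first bound proves Eq. (8) for $|l|<q_i$, and $\pi|l|\le\pi l^2/q_i$ proves it otherwise.

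Let $\phi$ and $w$ be holomorphic near the strip $|\operatorname{Im}x|\le3b$, and let $\|\cdot\|_s$ be the supremum norm on $|\operatorname{Im}x|\le s$. By Eq. (8),

$$
\Delta_j=\sum_{n=0}^{q_j-1}\phi(\cdot+n\omega)-q_jk
$$

satisfies $\|\Delta_j\|_{3b}\le C2^{-j/4}$.

Put $z_j=e^{2iq_jk}$. By the Borel-Cantelli lemma, almost every $k$ satisfies $|1-z_j|\ge j^{-2}$ for large $j$. The same is true for almost every $E\in\Sigma$, because $k=\pi N$ and $N'>0$.

Define $R_j=(T^{q_j}-z_j)/(1-z_j)$. Since $T^{q_j}y=z_je^{2i\Delta_j}y(\cdot+q_j\omega)$, Cauchy's estimate gives

$$
\|R_jy\|_{s-\delta}\le Cj^2\Big(2^{-j/4}+\frac1{\delta q_{j+1}}\Big)\|y\|_s,\qquad 0<\delta<s\le3b .
$$

Choose $r_j=\lceil3\ln q_{j+1}\rceil$ and $\delta=b/r_j$. For large $j$ the prefactor is below $1/e$. Thus $\Pi_j=R_j^{r_j}$ satisfies $\|\Pi_jw\|_{2b}\le q_{j+1}^{-3}\|w\|_{3b}$. Summing two geometric series, we also have

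$$
1-\Pi_j=(1-T)Z_j,\qquad Z_j=\frac1{1-z_j}\sum_{n=0}^{q_j-1}T^n\sum_{r=0}^{r_j-1}R_j^r .
$$

The sum over $r$ has norm at most $2$ from $\|\cdot\|_{2b}$ to $\|\cdot\|_b$, and $T^n$ has norm at most $C(1+n)$ on $C^1$ of the real circle. Hence $\|Z_jy\|_{C^1}\le Cj^2q_j^2\|y\|_{2b}$.

All these operators are polynomials in $T$, so $Z_{j+1}-Z_j=Z_{j+1}\Pi_j-Z_j\Pi_{j+1}$. Therefore

$$
\|(Z_{j+1}-Z_j)w\|_{C^1}\le Cj^2/q_{j+1},
$$

which is summable. The limit $y=\lim Z_jw$ solves the equation, because $\Pi_jw\to0$. ∎

Let $G(z)=\int(E-z)^{-1}dN(E)$ for $\operatorname{Im}z>0$. Let $d\eta$ denote the measure $dE/2\pi$ on each of the two copies of $\Sigma$.

**Lemma 2.** *For almost every $E\in\Sigma$, $G$ has the nontangential limit $i/v(E)$, and $G'$ has a finite nonzero nontangential limit $G'(E)$. For every $\theta$, the map $Wh=\int h(\eta)u_\eta\,d\eta$ is unitary from $L^2(d\eta)$ onto $\ell^2$, and $HW=WE$.*

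*Proof.* Take $E$ as in Lemma 1. Write a solution at energy $E+\zeta$ as $(\psi_n,\psi_{n-1})=\sum_\pm c_n^\pm(u_n^\pm,u_{n-1}^\pm)$. The unit current gives

$$
c_{n+1}=\left[1+i\zeta\begin{pmatrix}|u_n|^2&\bar u_n^2\\-u_n^2&-|u_n|^2\end{pmatrix}\right]c_n .
$$

Solve $(1-T)y=p$. The sequence $Y_n=e^{2i\Phi_n}y(x_n)$ is bounded and satisfies $Y_n-Y_{n+1}=u_n^2$. The Harris-Lutz substitution [20]

$$
d_n=\left[1+i\zeta\begin{pmatrix}0&\bar Y_n\\-Y_n&0\end{pmatrix}\right]c_n
$$

then gives, uniformly in $n$ and $\theta$,

$$
d_{n+1}=\big[1+i\zeta p(x_n)\operatorname{diag}(1,-1)+O(|\zeta|^2)\big]d_n. \tag{9}
$$

Let $\zeta\to0$ nontangentially in the upper half-plane, and fix $0<\delta\le1$. Since $\min p>0$, the set $|d^-|\ge\delta|d^+|$ is forward invariant for small $\zeta$. In this set each step multiplies $|d^-|$ by $1+p(x_n)\operatorname{Im}\zeta+O(|\zeta|^2/\delta)$. Taking $\delta=1$, we get

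$$
L(E+\zeta)=\langle p\rangle\operatorname{Im}\zeta+O(|\zeta|^2).
$$

The function $L$ is harmonic, and $G=-\partial_{\operatorname{Re}z}L+i\partial_{\operatorname{Im}z}L$. Interior derivative estimates give $G=i\langle p\rangle+O(|\zeta|)$ and $G'=O(1)$ in every nontangential cone. By Privalov's local Fatou theorem, $G'$ has finite nontangential limits almost everywhere on $\Sigma$. They are nonzero almost everywhere by the Luzin-Privalov uniqueness theorem [21].

The solution that decays at $+\infty$ cannot enter the invariant set. Since $\delta$ is arbitrary, its direction tends to that of $u$. In the same way, the direction of the solution that decays at $-\infty$ tends to that of $\bar u$. Hence

$$
(H-E-i0)^{-1}(n,n')=iu_n\bar u_{n'}\qquad(n\ge n').
$$

The spectral density matrix is therefore $(2\pi)^{-1}\sum_\pm u_n^\pm\overline{u_{n'}^\pm}$, which has rank two. The spectrum is purely absolutely continuous, so the Weyl-Titchmarsh expansion [13] gives the statement about $W$. ∎

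The proof identifies $m_E(\theta)$ with the boundary value of a Weyl function, so it is measurable in $E$. By the theorems of Lusin and Egorov, we can cover $\Sigma$, up to a null set, by countably many disjoint compact *cells* on each of which the following hold:

- The map $E\mapsto m_E\in C^5$ is continuous.
- $G'(E)$ is continuous and nonzero, and $k'(E)=\operatorname{Im}G(E)=1/v(E)$.
- $G'(z)\to G'(E)$ uniformly in $E$, as $z\to E$ in the cone $\Gamma_E=\{E+\zeta:|\operatorname{Re}\zeta|<2\operatorname{Im}\zeta\}$.

Uniformly on a cell we then have

$$
G(z)=G(E)+G'(E)(z-E)+o(|z-E|) \tag{10}
$$

for $z\in\Gamma_E$. This also holds for real $z$ in the same cell, as one sees by comparing the expansions about $E$ and $z$ at the point $(E+z)/2+i|E-z|$. After subdividing, we may thus assume that $v=i/G$ is injective on each cell.

For distinct cells $K$ and $K'$, let $D=\{E\in K:v(E)\in v(K')\}$. For $E\in D$, let $\tau E$ be the unique point of $K'$ with the same velocity as $E$.

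**Lemma 3.** *The function $s(E)=k(\tau E)-k(E)$ maps Lebesgue measure on $D$ to an absolutely continuous measure.*

*Proof.* The map $\tau$ is continuous. At non-isolated points of $D$, Eq. (10) gives the derivatives along $D$:

$$
\tau'(E)=\frac{G'(E)}{G'(\tau E)},\qquad s'(E)=\frac{\tau'(E)-1}{v(E)} .
$$

The set where $s'\ne0$ is a countable union of sets on which $s$ has a Lipschitz inverse. It is thus enough to show that $G'(\tau E)=G'(E)$ holds only on a null set.

Suppose otherwise. For any small $r$, the equality then holds on a compact set $D_0$ of positive measure and diameter less than $r$. The region

$$
\Omega=\{z:\operatorname{dist}(\operatorname{Re}z,D_0)<\operatorname{Im}z<r\}
$$

is a Jordan domain whose boundary is rectifiable and contains $D_0$.

Write $z\in\Omega$ as $E+\zeta$, with $E\in D_0$ and $|\operatorname{Re}\zeta|<b=\operatorname{Im}\zeta$. The disc $|z'-\tau E-\zeta|\le b/4$ lies in $\Gamma_{\tau E}$. On this disc, Eq. (10) gives

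$$
G(z')-G(z)=G'(E)(z'-\tau E-\zeta)+o(b).
$$

For small $r$, Rouché's theorem yields a unique, simple zero $z'=\tilde\tau(z)$ in the disc, at distance $o(b)$ from its center. Another admissible choice of $E$ moves the center by $o(b)$, again by Eq. (10), and so gives the same zero.

Thus $\tilde\tau$ is holomorphic on $\Omega$, and $\tilde\tau'(z)=G'(z)/G'(\tilde\tau(z))\to1$ as $z$ approaches $D_0$. The Luzin-Privalov theorem for rectifiable domains [21] forces $\tilde\tau'\equiv1$. Therefore $G(z+c)=G(z)$ with the real constant $c=\tau E-E\ne0$, first on $\Omega$ and then on the whole half-plane. This is impossible, because $G$ is nonzero and vanishes at infinity. ∎

The last ingredient is the time average of $A(t)$. For the current, and for transfer matrices reducible to a constant rotation, its strong limit was obtained in Ref. [11], also by exhausting the spectrum with regular sets. Below, $\mathcal K$ is a finite union of cells, each taken with both signs, and $W_{\mathcal K}$ is the restriction of $W$ to $L^2(\mathcal K)$.

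**Lemma 4.** *Let $F$ be a trigonometric polynomial, and put $A_t=t^{-1}\int_0^tA(t')\,dt'$. Then $\|(A_t-A^{\rm av})W_{\mathcal K}\|\to0$. Consequently $\|A^{\rm av}\|\le\|A\|$, and $A_t\to A^{\rm av}$ strongly.*

*Proof.* For a measurable family of functions $c_\eta(x)$, define

$$
(W_ch)_n=\int_{\mathcal K}c_\eta(x_n)\,h(\eta)\,u_{\eta,n}\,d\eta .
$$

Expanding in Fourier series, $W_ch=\sum_le^{ilx_n}W(\hat c_lh)$. Since $W$ is an isometry, the Cauchy-Schwarz inequality with weights $1+l^2$ gives

$$
\|W_c\|\le C\sup_\eta\|c_\eta\|_{C^1}. \tag{11}
$$

We have $AW_{\mathcal K}=W_a$ and $HW_c-W_cE=W_{\mathcal Dc}$. For the sign $+$,

$$
(\mathcal Dc)(x)=-m(x)d(x)+\frac{d(x-\omega)}{m(x-\omega)},\qquad d(x)=c(x+\omega)-c(x). \tag{12}
$$

The sign $-$ is handled by complex conjugation.

Fix $\eta$. Use Lemma 1 to solve $(1-T)y=p\,(a-a^{\rm av})$, and set $d(x)=y(x+\omega)/[p(x)\bar m(x)]$. Then

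$$
y(x)=\frac{p(x)\,d(x-\omega)}{m(x-\omega)},\qquad Ty=p\,m\,d .
$$

With this $d$, the first expression in Eq. (12) therefore equals $a-a^{\rm av}$. Moreover,

$$
0=\langle y-Ty\rangle=\langle p(\bar m-m)d\rangle=-i\langle d\rangle .
$$

Hence $d$ is a $C^1$ limit of trigonometric polynomials of zero mean. Each of these has the form $c(x+\omega)-c(x)$, because $\alpha$ is irrational.

For any $\epsilon>0$ we thus find a trigonometric polynomial $c$ with $\|a-a^{\rm av}-\mathcal Dc\|_{C^1}<\epsilon$. The same $c$ works for nearby $\eta$. By compactness, a family $c_\eta$ taking finitely many values works on all of $\mathcal K$. Equation (11) now gives, uniformly in $t$,

$$
(A(t)-A^{\rm av})W_{\mathcal K}=-i\frac d{dt}\big(e^{itH}W_ce^{-itE}\big)+O(\epsilon).
$$

The time average of the derivative is $O(1/t)$, and $\epsilon$ is arbitrary. The remaining claims follow because the ranges of the $W_{\mathcal K}$ have dense union. ∎

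*Proof of Theorem 3.* By uniform approximation we may take $F$ to be a trigonometric polynomial. Let $A_\infty$ be a weak limit of $A(t)$ along a sequence $t_i\to\infty$. By weak compactness, it suffices to show that $A_\infty=A^{\rm av}$.

*Equal velocities.* Let $X$ be the position operator, and let $J=i[H,X]=-i(S-S^{-1})$ be the current. On $u^+$ it acts as multiplication by $a=-i[m-1/m(\cdot-\omega)]$, and

$$
\langle pa\rangle=-i\langle p(m-\bar m)\rangle=1 .
$$

Thus $Q=J^{\rm av}$ has the values $\pm v(E)$.

By Lemma 4, $X(t)/t=X/t+J_t\to Q$ on the domain of $X$. This domain is a common core, so $V_t=e^{i\kappa X(t)/t}\to e^{i\kappa Q}$ strongly for every real $\kappa$ [22], as in the periodic case [23]. The identity $A(t)V_t=e^{i\kappa l/t}V_tA(t)$ then shows that $A_\infty$ commutes with all bounded Borel functions of $Q$.

It follows that $M=W^*A_\infty W$ does not couple opposite signs. Within a cell, where $v$ is injective, it is a multiplication operator. Consider its block $M_{KK'}$ between distinct cells of the same sign. Every bounded $h$ on $K'$ is a function of $v$, so

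$$
(M_{KK'}h)(E)=w(E)\,h(\tau E), \tag{13}
$$

where $w=M_{KK'}1$ vanishes outside $D$.

*Resonant wave numbers.* The translation $S^{q_j}$ multiplies $u^\pm$ by

$$
\sqrt{p(x_n+q_j\omega)/p(x_n)}\;e^{\pm i[q_jk+\Delta_j(x_n)]} .
$$

By Eq. (8) and the $C^5$ bound on the cells, $\Delta_j\to0$ in $C^1$ uniformly on $\mathcal K$. Equation (11) gives $\|S^{q_j}W_{\mathcal K}-W_{\mathcal K}e^{\pm iq_jk}\|\to0$. We also have $\|S^{-q_j}AS^{q_j}-A\|\to0$.

Thus $e^{\pm iq_jk}$ asymptotically commutes, in norm, with $W_{\mathcal K}^*AW_{\mathcal K}$. The norm of this commutator is unchanged by the time evolution, and cannot increase in a weak limit. Applying this to the block (13) with $h=1$, we obtain

$$
\int_D|w(E)|^2\,\big|e^{iq_js(E)}-1\big|^2\,dE\to0 .
$$

By Lemma 3 and the Riemann-Lebesgue lemma, the same integral tends to $2\int_D|w|^2dE$. Hence $w=0$. So $M$ is a multiplication operator, and $A_\infty$ commutes with $H$.

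*The limit.* For each fixed $t$, the weak limit of $e^{it_iH}A_te^{-it_iH}$ is the time average of $A_\infty$, which is $A_\infty$ itself. Therefore

$$
\|(A_\infty-A^{\rm av})W_{\mathcal K}\|\le\|(A_t-A^{\rm av})W_{\mathcal K}\| .
$$

The right side tends to zero by Lemma 4. ∎

### The momentum distribution

*Proof of Theorem 1.* By Eq. (2), $P(\xi,t)$ is the expectation of $A=P_0(x_n-\pi)$ in the state $U(t)$, with $g=4/\lambda$ and $\theta=\xi+\pi$.

For $\lambda<2$, rescale the times of Theorem 2 by $2/\lambda$. The left side of Eq. (5) is at most $2\|P_0\|_\infty\|U(t_j)-\delta_0\|$, which tends to zero.

For $\lambda>2$, Theorem 3 gives the limit $\int|u_{\eta,0}|^2a_\eta^{\rm av}\,d\eta$, which is Eq. (6).

If all $\psi_n(0)>0$, then $P_0(l\omega)<P_0(0)$ for $l\ne0$. Since $U_1(t)=i\lambda t/2+O(t^2)$, Eq. (2) shows that $P(0,t)$ is not constant. A nonconstant function satisfying Eq. (5) has no limit. This proves (c). ∎

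The revivals have a different character on the two sides of the localization threshold. For $\xi=0$ and $\lambda<2e^{-2\beta}$ the signal is almost periodic, by Ref. [9], and the three-mode model of Ref. [4] approximates it. For $2e^{-2\beta}<\lambda<2$ the spectrum is continuous, so the survival probability $|U_0(t)|^2$ of the zero-momentum plane wave has zero time average. By Theorem 2 its upper limit is nevertheless $1$. The revivals are then rare but complete.

Finally, suppose that the detector measures $\int R(\xi)|f(\xi,t)|^2d\xi/2\pi$ with a continuous resolution function $R$. This is the expectation of a continuous function of $S$ in the real-space model, and there are two cases.

- For $\lambda<2$ the signal converges in every realization, by Theorem 3 with $g=\lambda$.
- For $\lambda>2$ it revives in every realization, by Theorem 2. Its phase average converges, by Theorem 1(b) and dominated convergence.

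At fixed resolution the phase-averaged signal thus relaxes for all $\lambda\ne2$. On the other hand, Duhamel's formula shows that a shift $\Delta\xi$ changes $U(t)$ by at most $2|t\,\Delta\xi|$ in norm. A resolution $\Delta\xi$ much finer than the initial peak therefore reproduces $P(0,t)$ for $t\ll1/\Delta\xi$.

## IV. SUMMARY

We have proved that, for every irrational $\alpha$, the phase-averaged momentum distribution of the AA model revives completely when $\lambda<2$ and converges to the profile (6) when $\lambda>2$. No truncation to a few modes is involved, and the initial packet may have any width. The persistence of the oscillations does not require localized eigenstates. It marks the self-dual point even for those $\alpha$ at which localization in momentum space sets in at a smaller disorder, or never.

For time-of-flight measurements, the results show that the signature proposed in Ref. [4] needs a momentum resolution matched to the observation time, because the integrated weights of the peaks relax also for $\lambda<2$. Our arguments give no rate for this relaxation, and they do not cover the critical point $\lambda=2$ or interacting atoms.
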